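\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Carleman estimates and the optimal cost of controllability for a parabolic operator with dynamic boundary conditions and no surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
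\maketitle

\begin{abstract}
We study the heat equation with potentials in a smooth domain of $\R^d$, $d\ge2$, under a dynamic boundary condition without surface diffusion. We prove a Carleman estimate for this operator. It implies that, from any open set and in any time $T$, the state can be reduced by a factor $\varepsilon$ at a cost $C\varepsilon^{-1/(e^{\sigma T}-1)}$. In every domain this law is optimal, up to the value of $\sigma$, for a generic smooth potential, as soon as the control region stays away from one boundary point. For concentric balls we find the exact exponent. Consequently, however large $T$ is, a Lipschitz control region gives null controllability for all potentials if and only if it contains a collar of the whole boundary. In a generic smooth planar domain this characterization holds even with no potential.
\end{abstract}

\section{Introduction and main results}

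\subsection{Motivation}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward normal $\nu$. Let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. We write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$ and $\omega_T=(0,T)\times\omega$. This article concerns the controlled system
\begin{equation}\label{sys}
\begin{cases}
\partial_ty-\Delta y+by=\mathbf 1_\omega v&\text{in }Q,\\
\partial_ty_\Gamma+\partial_\nu y+b_\Gamma y_\Gamma=0,\quad y_\Gamma=y|_\Gamma&\text{on }\Sigma,\\
(y,y_\Gamma)(0)=y^0\in\LL:=L^2(\Omega)\times L^2(\Gamma).
\end{cases}
\end{equation}
Here $v\in L^2(\omega_T)$ is the control, and $b(t,x)$, $b_\Gamma(t,x)$ are real bounded potentials. The boundary stores heat but does not conduct it. We call \eqref{sys} null controllable at time $T$ if every $y^0$ can be steered to $(y,y_\Gamma)(T)=0$.

If a surface diffusion $-\delta\Delta_\Gamma y_\Gamma$, $\delta>0$, is added to the second equation, null controllability holds for all $\omega$, all $T$ and all bounded potentials. Maniar, Meyries and Schnaubelt \cite{MMS} proved this with a Carleman estimate. For drift terms, boundary controls and impulse controls we refer to \cite{KM}, \cite{CGKM} and \cite{CGMZ}. The proof in \cite{MMS} needs $\delta>0$ to absorb a boundary integral of the tangential gradient. The case $\delta=0$, $d\ge2$ is left open in \cite[Remark 3.3]{MMS}. It is Open problem 4.1 in the survey of Chorfi and Maniar \cite{CM}, who note that the known Carleman techniques fail and expect null controllability to persist.

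In dimension one there is no tangential gradient. For that case Lecaros, Morales, P\'erez and Zamorano \cite{LMPZ} treated a fully-discrete version of \eqref{sys}. They proved a Carleman estimate, a relaxed observability inequality, and $\phi(h)$-null controllability in the sense of \cite{B,BLR}: uniformly bounded controls reduce the state by a factor $\sqrt{\phi(h)}$ that tends to zero with the mesh size. They proposed an extension to several dimensions. For the usual heat equation, discrete Carleman estimates can now be derived from continuous ones \cite{LW}. For \eqref{sys}, one must first find out which continuous estimate is true.

The difficulty comes from surface waves. A solution with tangential frequency $k$ may decay like $e^{-kt}$ in time and like $e^{-k\dist(x,\Gamma)}$ in space. The same balance occurs for the Grushin and half-heat equations, where it produces minimal times or geometric obstructions \cite{BCG,K,DK}. Our aim is to determine what remains of controllability for \eqref{sys} in an arbitrary smooth domain and for an arbitrary time.

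\subsection{Setting}
The norm of $\LL$ is denoted by $\|\cdot\|$, and $u\in H^1(\Omega)$ is identified with $(u,u|_\Gamma)$. We set
\[
\cP=\partial_t-\Delta,\qquad \cN=\partial_t+\partial_\nu .
\]
Given $z(0)\in\LL$ and $(f,g)\in L^2(0,T;\LL)$, the problem $(\cP+b)z=f$, $(\cN+b_\Gamma)z=g$ has a unique weak solution in $C([0,T];\LL)\cap L^2(0,T;H^1(\Omega))$. It satisfies
\begin{equation}\label{energy}
\|z(t)\|\le C\big(\|z(s)\|+\|(f,g)\|_{L^2(0,T;\LL)}\big),\qquad 0\le s\le t\le T,
\end{equation}
where $C$ depends only on $T$ and on a bound for the potentials. After reversing time, the adjoint of \eqref{sys} is
\begin{equation}\label{adj}
(\cP+\check b)z=0\ \text{ in }Q,\qquad(\cN+\check b_\Gamma)z=0\ \text{ on }\Sigma,
\end{equation}
with $\check b(t)=b(T-t)$ and $\check b_\Gamma(t)=b_\Gamma(T-t)$.

The \emph{cost} $\cC(\varepsilon,T)$ is the infimum of the numbers $a\geq0$ such that every $y^0$ admits a control with
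\begin{equation}\label{cost}
\|v\|_{L^2(\omega_T)}\le a\|y^0\|,\qquad\|y(T)\|\le\varepsilon\|y^0\|.
\end{equation}
The \emph{cost exponent} is
\[
\kappa(T)=\limsup_{\varepsilon\to0}\frac{\log(1+\cC(\varepsilon,T))}{\log(1/\varepsilon)} .
\]
By the open mapping theorem, null controllability means $\cC(0,T)<\infty$. It therefore implies $\kappa(T)=0$.

Finally, let $f$ be a function on a Riemannian manifold. At a point where $\nabla f\ne0$, and for a unit vector $e$, we put
\[
\cH_f(e)=\nabla^2f(n,n)+\nabla^2f(e,e),\qquad n=\nabla f/|\nabla f|.
\]
For functions on $Q$, the symbols $\nabla$ and $\cH$ refer to the variable $x$.

\subsection{Main results}
We consider weights $\varphi\in C^\infty(\ov Q)$ with the following properties, for all $t\in[0,T]$:
\begin{itemize}
\item[(W1)] $\varphi(t,\cdot)$ equals a constant $\varphi_\Gamma(t)$ on $\Gamma$, and $\varphi(t,\cdot)\le\varphi_\Gamma(t)$ in $\Omega$;
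\item[(W2)] on $\ov\Omega\setminus\omega$ we have $\nabla\varphi\ne0$ and $\cH_\varphi(e)<0$ for every unit vector $e$;
\item[(W3)] $\partial_\nu\varphi>0$ and $\partial_t\varphi+\partial_\nu\varphi>0$ on $\Gamma$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\omega\Subset\Omega$ and let $\varphi$ satisfy (W1)--(W3). There are $C,\tau_0>0$ such that
\begin{multline}\label{carl}
\int_Qe^{-2\tau\varphi}\big(\tau^3z^2+\tau|\nabla z|^2\big)+\tau^3\int_\Sigma e^{-2\tau\varphi}z^2\\
\le C\Big(\int_Qe^{-2\tau\varphi}f^2+\tau\int_\Sigma e^{-2\tau\varphi}g^2+\tau^3\int_{\omega_T}e^{-2\tau\varphi}z^2\Big)
\end{multline}
whenever $\tau\ge\tau_0$, $(f,g)\in L^2(0,T;\LL)$, and $z$ is a weak solution of $\cP z=f$, $\cN z=g$ with $z(0)=z(T)=0$.
\end{theorem}

Two features distinguish this estimate from the one in \cite{MMS}.
\begin{enumerate}
\item The tangential gradient is cancelled by means of a second, reflected weight. This device is classical for Neumann and Fourier conditions \cite{FI,FGGP}. Here we give the reflected weight a much smaller slope, and this is what leads to (W3).
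\item Condition (W3) limits the speed at which $\varphi_\Gamma$ may decrease. As a result, the observability inequality keeps a remainder, much as in the discrete theory.
\end{enumerate}

\begin{theorem}\label{T2}
There is $\sigma_1=\sigma_1(\Omega,\omega)>0$ such that, for all $T>0$, all bounded potentials and all $\varepsilon>0$, the solutions of \eqref{adj} satisfy
\begin{equation}\label{obs}
\|z(T)\|\le C\,\varepsilon^{-1/(e^{\sigma_1T}-1)}\|z\|_{L^2(\omega_T)}+\varepsilon\|z(0)\|.
\end{equation}
The constant $C$ depends only on $\Omega$, $\omega$, $T$ and a bound for the potentials. In particular,
\[
\cC(\varepsilon,T)\le C\varepsilon^{-1/(e^{\sigma_1T}-1)}\qquad\text{and}\qquad\kappa(T)\le\frac1{e^{\sigma_1T}-1}.
\]
\end{theorem}

The central result of the paper is that this law cannot be improved, in any domain and at any time. We give $\mathcal X=C^\infty([0,\infty)\times\ov\Omega;\R)$ its usual Fr\'echet topology. A set is residual if it contains a countable intersection of dense open sets.

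\begin{theorem}\label{T3}
Assume that $\Gamma\not\subset\ov\omega$. There is $\sigma_2=\sigma_2(\Omega,\omega)<\infty$ with the following property. For each $b_\Gamma\in C^\infty([0,\infty)\times\Gamma)$, for instance $b_\Gamma=0$, there is a residual set $\mathcal G\subset\mathcal X$ such that, for all $b\in\mathcal G$,
\begin{equation}\label{law}
\frac1{e^{\sigma_2T}-1}\le\kappa(T)\le\frac1{e^{\sigma_1T}-1}\qquad\text{for every }T>0.
\end{equation}
Thus, for $b\in\mathcal G$, system \eqref{sys} is not null controllable at any time. Moreover:
\begin{itemize}
\item[(i)] if $\Omega=\{|x|<1\}$ and $\omega=\{|x|<r\}$ with $0<r<1$, then for $b\in\mathcal G$ and every $T>0$,
\[
\kappa(T)=\frac1{e^{T/\log(1/r)}-1};
\]
\item[(ii)] if $\omega=\{x\in\Omega:\dist(x,\Gamma)>\ell\}$, one can take $\sigma_j=1/\ell+O(1)$, $j=1,2$, as $\ell\to0$.
\end{itemize}
\end{theorem}

Let us comment on this statement.
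\begin{enumerate}
\item Here is a heuristic reading of \eqref{law}. Put $m(t)=\log(\|z(t)\|/\|z\|_{L^2(\omega_T)})$. A surface wave of frequency $k$ is seen from $\omega$ at the relative level $e^{-k/\sigma}$. Hence $m\le k/\sigma$ and $m'=-k\le-\sigma m$. Equality requires a frequency that decreases continuously in time. We show that an arbitrarily small smooth potential can produce this.
\item The proof superposes H\"ormander's approximate solutions (\cite[Chapters VI and VIII]{H}, see also \cite{Z}). The potential is then obtained by dividing the error by the solution, as in the classical counterexamples to unique continuation \cite{H,M}, which were used for observability in \cite{DZZ}. Our solutions are real and have large nodal sets. We remove the error near these sets by solving a problem with a large absorption term.
\end{enumerate}

Theorem \ref{T3} determines the control regions for which the theorem of \cite{MMS} extends to $\delta=0$.

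\begin{corollary}\label{C1}
Let $\omega$ have Lipschitz boundary and let $T>0$. The following are equivalent:
\begin{itemize}
\item[(a)] \eqref{sys} is null controllable at time $T$ for all bounded potentials;
\item[(b)] it is null controllable at time $T$ for $b_\Gamma=0$ and all $b$ in a neighbourhood of $0$ in $\mathcal X$;
\item[(c)] $\omega$ contains $\{x\in\Omega:\dist(x,\Gamma)<\ell\}$ for some $\ell>0$.
\end{itemize}
\end{corollary}

It also shows what can be expected of numerical schemes. Let $S(y^0,v)=y(T)$. We describe a family of semi-discrete or fully-discrete schemes by the corresponding linear maps $S_h:\LL\times L^2(\omega_T)\to\LL$.

\begin{corollary}\label{C2}
Assume that $\|S_h-S\|\le\epsilon_h$ in operator norm, where $0<\epsilon_h\le1$ and $\epsilon_h\to0$. Let $\theta=e^{-\sigma_1T}$. Then every $y^0$ admits controls $v_h$ with
\[
\|v_h\|_{L^2(\omega_T)}\le C\epsilon_h^{-\theta}\|y^0\|,\qquad\|S_h(y^0,v_h)\|\le C\epsilon_h^{1-\theta}\|y^0\|.
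\]
In the setting of Theorem \ref{T3}, with $b\in\mathcal G$, the schemes are not $\phi(h)$-null controllable with uniformly bounded cost, whatever the function $\phi(h)\to0$.
\end{corollary}

Our last result concerns the system without potentials, which is the one displayed in \cite[Open problem 4.1]{CM}. Let $\mathcal D$ be the set of smooth bounded connected planar domains. The domains close to $\Omega$ are those whose boundary is the normal graph of a small function in $C^\infty(\Gamma)$. This makes $\mathcal D$ locally homeomorphic to a Fr\'echet space, hence a Baire space.

\begin{theorem}\label{T4}
Let $d=2$ and $b=b_\Gamma=0$. For every $\Omega$ in a residual subset of $\mathcal D$, and every open $\omega\subset\Omega$ with $\Gamma\not\subset\ov\omega$, system \eqref{sys} is not null controllable at any time $T>0$.
\end{theorem}

Section \ref{S2} contains the duality argument and the construction of the weights. Theorem \ref{T1} is proved in Section \ref{S3}, Theorems \ref{T2} and \ref{T3} and the corollaries in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. Two technical lemmas are proved in the appendices.

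\section{Preliminaries}\label{S2}

We shall use the trace and Gagliardo--Nirenberg inequalities in the form
\begin{equation}\label{trace}
\|u\|^2_{L^2(\Gamma)}+\|u\|^2_{L^{2d/(d-1)}(\Omega)}\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}.
\end{equation}
We fix $\varrho\in C^\infty(\ov\Omega)$, positive in $\Omega$ and equal to $\dist(\cdot,\Gamma)$ near $\Gamma$. We also fix $\vartheta\in C_c^\infty((-2,2))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$.

\subsection{Duality}
\begin{lemma}\label{Ldual}
Let $a,\varepsilon\ge0$. Every $y^0$ admits a control satisfying \eqref{cost} if and only if all solutions of \eqref{adj} satisfy $\|z(T)\|\le a\|z\|_{L^2(\omega_T)}+\varepsilon\|z(0)\|$.
\end{lemma}
\begin{proof}
We have $\langle y(T),z(0)\rangle=\langle y^0,z(T)\rangle+\int_{\omega_T}v(t)z(T-t)$. The choice $y^0=z(T)$ shows that \eqref{cost} implies the inequality. Conversely, suppose that \eqref{cost} cannot be achieved for some $y^0$ with $\|y^0\|=1$. Then $0$ lies outside the weakly compact convex set $\{y(T)+p:\|v\|_{L^2(\omega_T)}\le a,\ \|p\|\le\varepsilon\}$. A separating vector $z(0)$ gives $\langle y^0,z(T)\rangle>a\|z\|_{L^2(\omega_T)}+\varepsilon\|z(0)\|$.
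\end{proof}

\subsection{Profiles for the weight functions}
Let $\sigma>0$ and $\psi\in C^\infty(\ov\Omega)$. For $\omega\Subset\Omega$, we call $\psi$ an \emph{upper profile of rate $\sigma$} if
\begin{itemize}
\item $0\le\psi\le1$ in $\Omega$, while $\psi=1$ and $\partial_\nu\psi>\sigma$ on $\Gamma$;
\item on $\ov\Omega\setminus\omega$ we have $\nabla\psi\ne0$ and $\cH_\psi(e)<0$ for every unit vector $e$.
\end{itemize}
We say that a function $f$ has property (S) at a point if $\nabla f\ne0$ there and $\cH_f(e)>0$ for some unit vector $e\perp\nabla f$. We call $\psi$ a \emph{lower profile of rate $\sigma$} if
\begin{itemize}
\item $\psi\le0$ on $\omega$, and $\max_{\ov\Omega}\psi=\max_\Gamma\psi=1$;
\item $\psi$ has property (S) at every point of $\ov\Omega$ where $\psi>0$;
\item at every point of $\R\times\Gamma$ where $\psi>0$, we have $\partial_\nu\psi<\sigma\psi$, and the function $e^{-\sigma t}\psi$ on the product manifold $\R\times\Gamma$ has property (S).
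\end{itemize}

\begin{lemma}\label{Lprof}
\begin{itemize}
\item[(a)] If $\omega\Subset\Omega$, there is an upper profile of some rate.
\item[(b)] If $\Gamma\not\subset\ov\omega$, there is a lower profile of some rate.
\item[(c)] In case (i) of Theorem \ref{T3}, there are upper and lower profiles with rates arbitrarily close to $1/\log(1/r)$. In case (ii), there are upper and lower profiles with rates $1/\ell+O(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $f=e^F$ with $\nabla F\ne0$, and any unit vector $e$, we have
\begin{equation}\label{conv}
\cH_f(e)\ge f\,\big(|\nabla F|^2-2\|\nabla^2F\|\big).
\end{equation}

(a) By \cite[Lemma 1.1]{FI} there is a smooth $\eta^0$, positive in $\Omega$ and zero on $\Gamma$, with no critical point in $\ov\Omega\setminus\omega$. Let $M=\max\eta^0$. By \eqref{conv}, the function $\psi=(e^{\lambda M}-e^{\lambda\eta^0})/(e^{\lambda M}-1)$ is an upper profile for large $\lambda$.

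(b) Take coordinates $(x',s)$ centred at a point of $\Gamma\setminus\ov\omega$, where $s$ is the distance to $\Gamma$ and $x'$ are coordinates of the nearest boundary point. For small $r_0$ put
\[
q_0=r_0^2-|x'|^2,\qquad q=q_0-sq_0^2-s^2.
\]
The compact set $\{q\ge0,\ s\ge0\}$ lies in $\{|x'|^2+s^2\le r_0^2\}$ and misses $\ov\omega$. On this set $\nabla q\neq0$. Indeed $\partial_sq<0$ unless $s=q_0=0$, and in that case $\nabla_{x'}q\ne0$.

Let $\psi=\exp(\lambda/r_0^2-\lambda/q)$ where $q>0$, and $\psi=0$ elsewhere. For $F=-\lambda/q$ we have $|\nabla F|^2\ge c\lambda^2q^{-4}$ and $\|\nabla^2F\|\le C\lambda q^{-3}$. By \eqref{conv}, we can fix $\lambda$ so large that $\psi$ has property (S) wherever it is positive. On $\Gamma$ we have $\partial_\nu\psi=\lambda\psi$. For $F=-\sigma t-\lambda/q_0$ on $\R\times\Gamma$,
\[
|\nabla F|^2-2\|\nabla^2F\|\ge\sigma^2+\lambda^2q_0^{-4}|\nabla_\Gamma q_0|^2-C\lambda q_0^{-3}.
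\]
The second term dominates the third where $q_0$ is small. Elsewhere the first term dominates the third if $\sigma$ is large. So $\psi$ is a lower profile for every large $\sigma>\lambda$.

(c) In case (i), let $\psi_\lambda=(|x|^\lambda-r^\lambda)/(1-r^\lambda)$ with $\lambda\ne0$ small. The radial eigenvalue of its Hessian is $(\lambda-1)|\nabla\psi_\lambda|/|x|$ and the tangential ones are $|\nabla\psi_\lambda|/|x|$. Hence $\max_e\cH_{\psi_\lambda}(e)$ has the sign of $\lambda$ and is attained for $e\perp x$. Also $\partial_\nu\psi_\lambda=\lambda/(1-r^\lambda)\to1/\log(1/r)$ as $\lambda\to0$.

In case (ii), let $\psi_\lambda=(e^{\lambda(\ell-\varrho)}-1)/(e^{\lambda\ell}-1)$ near $\Gamma$, with a fixed $|\lambda|>\|\nabla^2\varrho\|_\infty$. Then
\[
\cH_{\psi_\lambda}(e)=|\nabla\psi_\lambda|\big(\lambda+\lambda(e\cdot\nabla\varrho)^2-\nabla^2\varrho(e,e)\big)
\]
has the sign of $\lambda$, and $\partial_\nu\psi_\lambda=\lambda/(1-e^{-\lambda\ell})=1/\ell+O(1)$.

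In both cases $\psi_\lambda$ vanishes on $\partial\omega$ and is negative just inside $\omega$. Given any $\alpha>0$, we modify it in $\omega$ so that it is smooth and takes values in $[-\alpha,0]$ there. For $\lambda<0$, the function $(\psi_\lambda+\alpha)/(1+\alpha)$ is an upper profile of any rate below $\partial_\nu\psi_\lambda/(1+\alpha)$. For $\lambda>0$, the function $\psi_\lambda$ is a lower profile of any rate above $\partial_\nu\psi_\lambda$, because $e^{-\sigma t}$ has property (S) on $\R\times\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The eigenfunctions of the problem $-\Delta\phi=\mu\phi$, $\partial_\nu\phi=\mu\phi$ are smooth. They form an orthogonal basis of $\LL$, and also of $H^1(\Omega)$ with the norm $(\|\nabla u\|_{L^2(\Omega)}^2+\|u\|^2)^{1/2}$. Projecting $z$ and $(f,g)$ on finitely many of them and passing to the limit, we may assume that $z$ is smooth in $x$ and of class $H^1_0$ in $t$. In this section the subscripts $t$ and $\nu$ denote derivatives.

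\subsection{Step 1: Conjugation}
In the first two steps we only use (W2) and the fact that $\varphi(t,\cdot)$ is constant on $\Gamma$. By continuity, (W2) holds on $\ov\Omega\setminus\omega_0$ for some open $\omega_0\Subset\omega$. We can therefore choose $\gamma\in C^\infty(\ov Q)$ with
\begin{equation}\label{gamma}
\max_{|e|=1}\nabla^2\varphi(e,e)<\gamma<-\frac{\nabla^2\varphi(\nabla\varphi,\nabla\varphi)}{|\nabla\varphi|^2}\qquad\text{on }[0,T]\times(\ov\Omega\setminus\omega_0).
\end{equation}
Let $w=e^{-\tau\varphi}z$, $\beta=2\gamma-\Delta\varphi$, and
\[
Aw=-\Delta w-\tau^2|\nabla\varphi|^2w,\qquad Bw=w_t-2\tau\nabla\varphi\cdot\nabla w+\tau\beta w.
\]
Then $Aw+Bw=e^{-\tau\varphi}f+O(\tau)w$, so that
\begin{equation}\label{AB}
\int_QAw\,Bw\le\int_Qe^{-2\tau\varphi}f^2+C\tau^2\int_Qw^2.
\end{equation}

\subsection{Step 2: Estimates in $Q$}
Let $I_{ij}$ be the integral of the product of the $i$-th term of $Aw$ and the $j$-th term of $Bw$. We integrate by parts, using $w(0)=w(T)=0$ and $\nabla\varphi=\varphi_\nu\nu$ on $\Sigma$:
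\begin{align*}
I_{11}&=-\int_\Sigma w_\nu w_t,\\
I_{12}&=\tau\int_Q\big(\Delta\varphi|\nabla w|^2-2\nabla^2\varphi(\nabla w,\nabla w)\big)+\tau\int_\Sigma\varphi_\nu\big(w_\nu^2-|\nabla_\Gamma w|^2\big),\\
I_{13}&=\tau\int_Q\big(\beta|\nabla w|^2+w\nabla\beta\cdot\nabla w\big)-\tau\int_\Sigma\beta ww_\nu,\\
I_{21}&=\frac{\tau^2}2\int_Q(|\nabla\varphi|^2)_t\,w^2,\\
I_{22}&=-\tau^3\int_Q\big(2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+|\nabla\varphi|^2\Delta\varphi\big)w^2+\tau^3\int_\Sigma\varphi_\nu^3w^2,\\
I_{23}&=-\tau^3\int_Q\beta|\nabla\varphi|^2w^2.
\end{align*}
Up to $O(\tau|w||\nabla w|+\tau^2w^2)$, the integrands over $Q$ add up to
\[
2\tau\big(\gamma|\nabla w|^2-\nabla^2\varphi(\nabla w,\nabla w)\big)-2\tau^3\big(\gamma|\nabla\varphi|^2+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\big)w^2.
\]
Write $E(w)=\tau^3w^2+\tau|\nabla w|^2$. By \eqref{gamma} and \eqref{AB}, for large $\tau$,
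\begin{equation}\label{one}
c\int_QE(w)+\int_\Sigma\cB_\varphi\le\int_Qe^{-2\tau\varphi}f^2+C\int_{(0,T)\times\omega_0}E(w),
\end{equation}
where $\cB_\varphi$ collects the boundary integrands. Put $p=\varphi_\nu$ and $N=e^{-\tau\varphi}z_\nu$, so that $w_\nu=N-\tau pw$. Then
\begin{multline}\label{Bphi}
\cB_\varphi=-Nw_t+\tau p\big(ww_t+N^2-|\nabla_\Gamma w|^2\big)-2\tau^2p^2Nw+2\tau^3p^3w^2\\
+O\big(\tau|w||N|+\tau^2w^2\big).
\end{multline}

\subsection{Step 3: Estimate for the boundary terms}
By (W3) there is $\alpha\in(0,1)$ such that $\varphi_t+(1-\alpha)p>0$ on $\ov\Sigma$. Define
\[
\tilde\varphi=\varphi_\Gamma+\frac\alpha\lambda\big(1-e^{\lambda(\varphi-\varphi_\Gamma)}\big).
\]
By \eqref{conv}, $\tilde\varphi$ satisfies (W2) on $\ov\Omega\setminus\omega_0$ when $\lambda$ is large. We have $\tilde\varphi\ge\varphi_\Gamma\ge\varphi$ in $Q$. On $\Sigma$ we have $\tilde\varphi=\varphi$ and $\tilde\varphi_\nu=-\alpha p$. Hence \eqref{one} holds for $\tilde\varphi$ and $\tilde w=e^{-\tau\tilde\varphi}z$. The quantity $\cB_{\tilde\varphi}$ is given by \eqref{Bphi}, with the same $w$ and $N$ and with $-\alpha p$ in place of $p$.

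In the combination $\alpha\cB_\varphi+\cB_{\tilde\varphi}$, the term of \eqref{Bphi} that is linear in $p$ cancels:
\[
\frac{\alpha\cB_\varphi+\cB_{\tilde\varphi}}{1+\alpha}=-Nw_t-2\alpha\tau^2p^2Nw+2\alpha(1-\alpha)\tau^3p^3w^2+O\big(\tau|w||N|+\tau^2w^2\big).
\]
The boundary condition reads $N=G-w_t-\tau\varphi_tw$, where $G=e^{-\tau\varphi}g$. The three main terms become
\[
w_t^2+2\alpha\tau^3p^2\big(\varphi_t+(1-\alpha)p\big)w^2+(\tau\varphi_t+2\alpha\tau^2p^2)ww_t-G\,(w_t+2\alpha\tau^2p^2w).
\]
After an integration by parts in time, the term containing $ww_t$ contributes $O(\tau^2)\int_\Sigma w^2$. Young's inequality now gives, for large $\tau$,
\begin{equation}\label{bdry}
\int_\Sigma(\alpha\cB_\varphi+\cB_{\tilde\varphi})\ge c\int_\Sigma(w_t^2+\tau^3w^2)-C\tau\int_\Sigma G^2.
\end{equation}

\subsection{Step 4: Returning to the original variable}
Multiply \eqref{one} by $\alpha$, add the same inequality for $\tilde\varphi$, and use \eqref{bdry}. The quantity $E(w)$ is comparable to $e^{-2\tau\varphi}(\tau^3z^2+\tau|\nabla z|^2)$, and $E(\tilde w)\le CE(w)$ because $\tilde\varphi\ge\varphi$. We obtain \eqref{carl} with the additional term $C\tau\int_{(0,T)\times\omega_0}e^{-2\tau\varphi}|\nabla z|^2$ on the right.

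To remove it, take $\chi\in C_c^\infty(\omega)$ equal to $1$ on $\omega_0$, and test $\cP z=f$ with $\tau\chi^2e^{-2\tau\varphi}z$. This gives
\[
\tau\int_Q\chi^2e^{-2\tau\varphi}|\nabla z|^2\le C\tau^3\int_{\omega_T}e^{-2\tau\varphi}z^2+C\int_Qe^{-2\tau\varphi}f^2,
\]
and Theorem \ref{T1} follows. \qed

\section{The cost of controllability}\label{S4}

\subsection{Proof of Theorem \ref{T2}}
Shrinking $\omega$, we may assume that $\omega\Subset\Omega$. We show that $\sigma_1$ can be taken to be the rate of any upper profile $\psi$. One exists by Lemma \ref{Lprof}.

Let $\theta=e^{-\sigma_1T}$, and choose $\sigma$ with $\sigma_1<\sigma<\min_\Gamma\partial_\nu\psi$. For small $\alpha>0$, take smooth functions $k$ and $l$ on $[0,T]$ such that:
\begin{itemize}
\item $\alpha\le k\le1$, with $k=\alpha$ on $[0,\alpha]$ and $k=1$ on $[2\alpha,T]$;
\item $l$ is nondecreasing, with $l=0$ on $[0,T-2\alpha]$ and $l=1$ on $[T-\alpha,T]$.
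\end{itemize}
Define
\[
\mu(t)=\frac{e^{\sigma\alpha^2}}{1-\alpha}\exp\Big(-\sigma\int_0^tk\Big),\qquad
\varphi(t,x)=\mu(t)\big(1-k(t)(1-\psi(x))\big)+l(t).
\]
Conditions (W1) and (W2) are clear. On $\Gamma$ we have $\partial_\nu\varphi>0$ and $\partial_t\varphi+\partial_\nu\varphi=\mu k(\partial_\nu\psi-\sigma)+l'>0$, so (W3) holds. Furthermore, $\varphi\ge0$ everywhere, and $\varphi\ge1$ for $t\in[0,\alpha]\cup[T-\alpha,T]$. If $\alpha$ is small enough, then $\varphi\le\theta$ for $t\in I=[T-3\alpha,T-2\alpha]$.

Let $z$ solve \eqref{adj}. Apply \eqref{carl} to $\chi z$, where $\chi\in C_c^\infty((0,T))$ equals $1$ on $[\alpha,T-\alpha]$. The terms containing the potentials are absorbed when $\tau\ge\tau_1=C(1+\|b\|_\infty^{2/3}+\|b_\Gamma\|_\infty)$. We get
\[
e^{-2\theta\tau}\int_I\|z(t)\|^2dt\le C\|z\|^2_{L^2(\omega_T)}+Ce^{-2\tau}\sup_t\|z(t)\|^2.
\]
By \eqref{energy} this yields
\begin{equation}\label{relax}
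\|z(T)\|\le C_0\big(e^{\theta\tau}\|z\|_{L^2(\omega_T)}+e^{-(1-\theta)\tau}\|z(0)\|\big).
\end{equation}
After enlarging $C_0$, \eqref{energy} also gives \eqref{relax} for all real $\tau<\tau_1$. Choose $\tau$ such that $C_0e^{-(1-\theta)\tau}=\varepsilon$. Since $\theta/(1-\theta)=1/(e^{\sigma_1T}-1)$, we obtain \eqref{obs}. Lemma \ref{Ldual} gives the bound on the cost. \qed

\begin{remark}\label{R1}
Minimizing \eqref{relax} over $\tau$ gives $\|z(T)\|\le C\|z\|_{L^2(\omega_T)}^{1-\theta}\|z(0)\|^\theta$. Suppose that the potentials are bounded for all times. Iterating this inequality over unit intervals shows that, for integer $T$, its constant can be taken independent of $T$. Hence $\cC(\varepsilon,T)$ is uniformly bounded when $T\geq1$ is an integer and $e^{\sigma_1T}\ge1+\log(1/\varepsilon)$.
\end{remark}

\subsection{Solutions of prescribed size}
The lower bound rests on the following construction.

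\begin{proposition}\label{P1}
Let $\psi$ be a lower profile of rate $\sigma$. Let $T>0$, $0<\theta<e^{-\sigma T}$, $k\in\mathbb N$, $b\in\mathcal X$, and let $b_\Gamma$ be smooth. For all large $\tau$ there are a compactly supported $\beta_\tau\in\mathcal X$ with $\|\beta_\tau\|_{C^k}\le1/\tau$, and a solution $z$ of \eqref{adj} with $b+\beta_\tau$ in place of $b$, such that
\[
\|z(0)\|\le C\tau^{2d+2}e^\tau,\qquad\|z\|_{L^2(\omega_T)}\le C\tau^{2d+2},\qquad\|z(T)\|\ge c\,e^{\theta\tau}.
\]
The constants $c,C>0$ do not depend on $\tau$.
\end{proposition}

Fix $\alpha>0$ with $\theta+\alpha<e^{-\sigma T}$. We work on $Q'=[-1,T]\times\ov\Omega$ and $\Sigma'=[-1,T]\times\Gamma$, and set
\begin{gather*}
\varphi=e^{-\sigma t}\psi-\alpha,\qquad K=\{(t,x)\in Q':t\ge-\tfrac12,\ \varphi\ge-\tfrac\alpha2\},\qquad\Lambda=\tau^9,\\
\cP_\tau=e^{-\tau\varphi}(\cP+\check b)e^{\tau\varphi},\qquad\cN_\tau=e^{-\tau\varphi}(\cN+\check b_\Gamma)e^{\tau\varphi}.
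\end{gather*}
The set $K$ is compact and $\psi>0$ on it. In this subsection $\tau$ is large, and multiplicative constants may depend on all parameters except $\tau$. The next two lemmas are proved in Appendices \ref{AA} and \ref{AB2}.

\begin{lemma}\label{Lpeak}
Let $J\in\mathbb N$. For each $p\in K$ there is a real function $v_p\in C^\infty(Q')$, vanishing for $t\le-3/4$, such that, uniformly in $p$,
\[
v_p(p)=1,\qquad\|v_p\|_{C^j}\le C_j\tau^j\quad(j\ge0),\qquad\|\cP_\tau v_p\|_{C^J}\le C\tau^{-J}.
\]
For each $p\in K\cap\Sigma'$ there is a function $u_p$ with the same properties and with $\|\cN_\tau u_p\|_{C^J(\Sigma')}\le C\tau^{-J}$.
\end{lemma}

\begin{lemma}\label{Labs}
Let $\zeta=\zeta_\tau\in C^\infty(Q';[0,1])$ satisfy $|\{\zeta\ne0\}|\le C\Lambda^{-d}$ and $\|\zeta\|_{C^j}\le C_j\tau^{aj}$ for all $j$. Let $f$ and $g$ be smooth and vanish for $t\le-3/4$. Then the solution of
\[
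\cP_\tau w+\Lambda(1-\zeta)w=f\ \text{ in }Q',\qquad\cN_\tau w=g\ \text{ on }\Sigma',\qquad w(-1)=0
\]
is smooth. For each $k$ there are $k'=k'(k,d)$ and $M=M(k,d,a)$ such that
\[
\|w\|_{C^k}\le C\tau^M\big(\|f\|_{C^{k'}}+\|g\|_{C^{k'}}\big).
\]
If $f=0$, the same bound holds for $e^{\tau^4\varrho}w$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P1}]
We use two large integers $L$ and $J\ge\max(L,k')$. The integer $L$ will be chosen first, in terms of $k$ and $d$, and $J$ afterwards. Fix $\chi_0,\chi_1\in C^\infty(Q';[0,1])$ such that $\chi_0=1$ on $\{t\ge0,\ \varphi\ge0\}$, $\chi_1=1$ on $\supp\chi_0$, and
\[
U:=\supp\chi_1\subset\{t>-\tfrac12,\ \varphi>-\tfrac\alpha2\}.
\]
Let $U_\tau=U\cap\{\varrho\le4\tau^{-2}\}$ and $\Gamma_0=\{x\in\Gamma:\varphi(T,x)>\theta\}$. The set $\Gamma_0$ is open in $\Gamma$ and nonempty.

\emph{Step 1: superposition.} Choose $\tau^{-2}$-nets of $K$ and of $K\cap\Sigma'$, each with at most $C\tau^{2d+2}$ points. By the $C^1$ bound in Lemma \ref{Lpeak}, at each point of $U$ one of the functions $v_p$ of the first net is at least $1/2$. Likewise, at each point of $U_\tau\cup(\{T\}\times\Gamma_0)$ one of the functions $u_p$ of the second net is at least $1/2$.

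If $\xi$ is uniformly distributed in $[-1,1]$, then $\mathbb E|a_0+a_1\xi|^{-1/2}\le3$ for all real $a_0$ and $a_1\ge1/2$. We average over independent coefficients of this kind and use Fubini's theorem. This yields a sum $u=\sum\xi_pu_p$, and then a sum $v=\sum\xi_p'v_p$, with coefficients in $[-1,1]$ and
\begin{equation}\label{neg}
\int_{U_\tau}|u|^{-1/2}+\int_{\Gamma_0}|u(T)|^{-1/2}\le C,\qquad\int_U|\tau^Lu+v|^{-1/2}\le C.
\end{equation}
The $C^j$ norms of $u$ and $v$ are $O(\tau^{2d+2+j})$. The function $w_0=u+\tau^{-L}v$ satisfies
\begin{equation}\label{err}
\|\cP_\tau w_0\|_{C^{k'}}\le C\tau^{2d+2-J},\qquad\|\cN_\tau w_0\|_{C^{k'}}\le C\tau^{2d+3+k'-L}.
\end{equation}

\emph{Step 2: removing the errors near the nodal set.} Let $\eta=\Lambda^{-2d}$ and
\[
\zeta_1=\chi_1\,\vartheta(\tau^2\varrho/2)\,\vartheta(u/\eta),\qquad
1-\zeta_2=(1-\zeta_1)\big(1-\chi_1\vartheta(\tau^Lw_0/\eta)\big).
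\]
By \eqref{neg} and Chebyshev's inequality, $|\{\zeta_i\ne0\}|\le C\eta^{1/2}=C\Lambda^{-d}$. So Lemma \ref{Labs} applies to $\zeta_1$ with $a=20d+3$, and to $\zeta_2$ with $a=20d+3+L$. Let $w_1$ and $w_2$ be the solutions that it provides for
\[
(\zeta,f,g)=(\zeta_1,0,-\cN_\tau w_0)\qquad\text{and}\qquad(\zeta,f,g)=(\zeta_2,-\cP_\tau w_0,0).
\]
By \eqref{err},
\begin{equation}\label{w12}
\|w_1\|_{C^k}\le C\tau^{M_1-L},\qquad|w_1|\le C\tau^{M_1}e^{-\tau^2}\ \text{ on }\{\varrho\ge\tau^{-2}\},\qquad\|w_2\|_{C^k}\le C\tau^{M_2-J}.
\end{equation}
Here $M_1$ depends only on $k$ and $d$, and $M_2$ only on $k$, $d$ and $L$. The sum $w=w_0+w_1+w_2$ satisfies
\[
\cN_\tau w=0,\qquad\cP_\tau w=-r_1-r_2,\qquad r_i:=\Lambda(1-\zeta_i)w_i.
\]
If $L$, and then $J$, are large enough, we have for large $\tau$
\begin{equation}\label{close}
\|w\|_{C^j}\le C\tau^{2d+2+j}\quad(j\le k),\qquad|w-u|\le\eta/2,\qquad|r_1|+|r_2|\le1,
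\end{equation}
and also $|w-w_0|\le\eta\tau^{-L}/2$ on $\{\varrho\ge\tau^{-2}\}$.

\emph{Step 3: the potential.} Consider a point of $\supp\chi_0$.
\begin{itemize}
\item If $\varrho\le2\tau^{-2}$ and $\zeta_1\ne1$, then $|u|\ge\eta$, and hence $|w|\ge\eta/2$.
\item If $\varrho\ge2\tau^{-2}$ and $\zeta_2\ne1$, then $|w_0|\ge\eta\tau^{-L}$, and hence $|w|\ge\eta\tau^{-L}/2$.
\end{itemize}
Note that $\zeta_2\ne1$ implies $\zeta_1\neq1$. Therefore $|w|\ge\eta/2$ on the support of $\chi_0\vartheta(\tau^2\varrho)r_1$, and $|w|\ge\eta\tau^{-L}/2$ on the support of $\chi_0r_2$. It follows that
\[
\beta=\frac{\chi_0\vartheta(\tau^2\varrho)r_1}{w}+\frac{\chi_0r_2}{w},
\]
with each quotient extended by zero, is a real smooth function on $Q'$. By \eqref{w12}, \eqref{close} and the Leibniz rule,
\[
\|\beta\|_{C^k}\le C\tau^{M_3-L}+C\tau^{M_4-J},
\]
where $M_3$ depends only on $k$ and $d$, and $M_4$ only on $k$, $d$ and $L$. We now fix $L\ge M_3+2$, and then $J\ge M_4+2$, both large enough for Step 2. Since $\beta$ vanishes for $t\le-1/2$, the function $\beta_\tau(t)=\beta(T-t)$ extends by zero to an element of $\mathcal X$. It has the required bound.

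\emph{Step 4: conclusion.} We have
\[
(\cP_\tau+\beta)w=-(1-\chi_0)(r_1+r_2)-\chi_0\big(1-\vartheta(\tau^2\varrho)\big)r_1.
\]
For $t\ge0$, the first term on the right is bounded and vanishes where $\varphi\ge0$. The second is $O(e^{-\tau^2/2})$ by \eqref{w12}. Hence $Z=e^{\tau\varphi}w$ satisfies
\[
|(\cP+\check b+\beta)Z|\le C\ \text{ in }Q,\qquad(\cN+\check b_\Gamma)Z=0\ \text{ on }\Sigma.
\]
Let $z$ be the solution of the homogeneous system with $z(0)=Z(0)$. By \eqref{energy}, $\|z(t)-Z(t)\|\le C$ on $[0,T]$.

The two upper bounds now follow from $|w|\le C\tau^{2d+2}$, $\varphi(0,\cdot)\le1$, and $\varphi\le0$ on $\omega_T$. By \eqref{neg} and Jensen's inequality, $\|u(T)\|_{L^2(\Gamma_0)}\ge c$. Since $|w-u|\le\eta/2$ and $\varphi(T,\cdot)>\theta$ on $\Gamma_0$, the lower bound follows too.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $\sigma_2$ be the rate of a lower profile. Fix $T>0$, $n\in\mathbb N$ and $0<\kappa_0<1/(e^{\sigma_2T}-1)$. Let $\mathcal F(T,\kappa_0,n)$ be the set of those $b\in\mathcal X$ for which all solutions of \eqref{adj} satisfy
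\begin{equation}\label{F}
\|z(T)\|\le n\varepsilon^{-\kappa_0}\|z\|_{L^2(\omega_T)}+\varepsilon\|z(0)\|\qquad\text{for all }\varepsilon\in(0,1).
\end{equation}
This set is closed, because solutions depend continuously on $b$ by \eqref{energy}.

It also has empty interior. Indeed, let $\theta_0=\kappa_0/(1+\kappa_0)$ and choose $\theta$ with $\theta_0<\theta<e^{-\sigma_2T}$. Given $b\in\mathcal X$ and $k$, take $\beta_\tau$ and $z$ from Proposition \ref{P1}, and put $\varepsilon=e^{-(1-\theta_0)\tau}$. The right-hand side of \eqref{F} is at most $C\tau^{2d+2}e^{\theta_0\tau}$, and the left-hand side is at least $ce^{\theta\tau}$. So $b+\beta_\tau\notin\mathcal F(T,\kappa_0,n)$ for large $\tau$. Since $k$ is arbitrary, every neighbourhood of $b$ contains such a potential.

Let $\mathcal G$ be the complement of the union of these sets over all $n$ and all rational $T$ and $\kappa_0$. It is residual. If $\kappa(T)<\kappa_0$, then \eqref{F} holds for some $n$, by Lemma \ref{Ldual} and because $\cC(\cdot,T)$ is nonincreasing. Hence the lower bound in \eqref{law} holds for $b\in\mathcal G$ and rational $T$. Extending controls by zero and using \eqref{energy}, we see that $\kappa$ is nonincreasing in $T$. So the lower bound holds for all $T$. The upper bound is Theorem \ref{T2}.

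We have shown that $\sigma_1$ can be the rate of any upper profile, and $\sigma_2$ the rate of any lower profile. Assertions (i) and (ii) thus follow from Lemma \ref{Lprof}(c). For (i), we intersect the residual sets given by a sequence of rates tending to $1/\log(1/r)$. \qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}
\begin{proof}[Proof of Corollary \ref{C1}]
Clearly (a) implies (b). Assume (b). Residual sets are dense, so Theorem \ref{T3} gives $\Gamma\subset\partial\omega$. Both sets are compact topological manifolds of dimension $d-1$. By invariance of domain, $\Gamma$ is open and closed in $\partial\omega$. Thus each component of a thin inner collar of $\Gamma$ meets $\omega$ and misses $\partial\omega$, which gives (c).

Assume (c), and let $z$ solve \eqref{adj}. Take $\chi\in C^\infty(\ov\Omega)$, equal to $1$ near $\Gamma$ and supported in $\{\dist(\cdot,\Gamma)<\ell\}$. Put $u=\chi z$. Testing \eqref{adj} with $t^2\chi^2z$ and using \eqref{trace}, we find
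\begin{align*}
\frac12\frac d{dt}\big(t^2\|u\|^2\big)+t^2\|\nabla u\|_{L^2(\Omega)}^2&\le Ct\|u\|_{L^2(\Gamma)}^2+C\|z\|_{L^2(\omega)}^2\\
&\le t^2\|\nabla u\|_{L^2(\Omega)}^2+C\|z\|^2_{L^2(\omega)}.
\end{align*}
Hence $\|u(T)\|\le C\|z\|_{L^2(\omega_T)}$.

The function $z-u$ solves the heat equation with potential $\check b$ and Dirichlet conditions. Its source term $2\operatorname{div}(z\nabla\chi)-z\Delta\chi$ has norm at most $C\|z\|_{L^2(\omega_T)}$ in $L^2(0,T;H^{-1}(\Omega))$. So, up to an error $C\|z\|_{L^2(\omega_T)}$ in $C([0,T];L^2(\Omega))$, it equals a solution $u'$ of the homogeneous Dirichlet problem. Such solutions satisfy $\|u'(T)\|_{L^2(\Omega)}\le C\|u'\|_{L^2(\omega_T)}$ by \cite{FI}. Therefore $\|z(T)\|\le C\|z\|_{L^2(\omega_T)}$, and Lemma \ref{Ldual} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take the control given by Theorem \ref{T2} for $\varepsilon=\epsilon_h^{1-\theta}$. Its norm is at most $C\epsilon_h^{-\theta}\|y^0\|$, so replacing $S$ by $S_h$ changes the final state by at most $C\epsilon_h^{1-\theta}\|y^0\|$. If the schemes were $\phi(h)$-null controllable with cost $a$, we would have $\cC\big(\sqrt{\phi(h)}+(1+a)\epsilon_h,T\big)\le a$ for all small $h$. Then $\kappa(T)=0$, contrary to \eqref{law}.
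\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S5}

In this section $b=b_\Gamma=0$, and we identify $\R^2$ with $\mathbb C$. Solutions may be complex valued. With no potential available, we need exact local solutions. We obtain them from Volterra equations in the complex domain, in the manner of Lewy \cite{L}. We then combine them by Lindel\"of summation, which plays the role of Runge's theorem in Koenig's argument \cite{K}.

\subsection{An obstruction}
Let $\Theta$ be a polynomial with real coefficients, and let $\gamma(\zeta)=\int_0^\zeta e^{i\Theta}$. On the real axis, $\gamma$ is a curve parametrized by arc length.

\begin{proposition}\label{P2}
Let $H>T$. Assume that $\gamma$ maps a real neighbourhood of $0$ into $\Gamma$, that it is injective on the segment $[0,iH]$, that $\gamma((0,iH])\subset\Omega$, and that $\gamma([0,iH])\cap\ov\omega=\emptyset$. Then \eqref{sys} is not null controllable at time $T$.
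\end{proposition}
\begin{proof}
Let $D=\{|\im\zeta|+m|\re\zeta|<H\}$ and $D^+=D\cap\{\im\zeta\ge0\}$. For large $m$, the map $\gamma$ is a diffeomorphism from $D^+$ onto a relatively open subset of $\ov\Omega\setminus\ov\omega$, and the real points correspond to $\Gamma$. Choose $T'\in(T,H)$ and $\alpha\in(T'/H,1)$, and let
\[
\mathcal S=\{\mu\ne0:|\im\mu|\le\alpha m\re\mu\},\qquad\rho(\zeta,\eta)=e^{i\Theta(\zeta)-i\Theta(\eta)}.
\]
Note that $\rho(\zeta,\bar\zeta)=|\gamma'(\zeta)|^2$.

\emph{Step 1: local eigenfunctions.} For $\mu\in\mathcal S$ and a bounded holomorphic function $a$ on $D\times D$, put
\[
R_\mu a(\zeta,\eta)=-\frac\mu4\int_{iH}^\zeta e^{i\mu(\zeta'-\zeta)}(\rho a)(\zeta',\eta)\,d\zeta'.
\]
All integrals in this step are taken along segments. Here $\zeta'-\zeta=s(i+u)$ with $s\ge0$ and $-1/m\le u\le1/m$. The exponential is therefore bounded by $e^{-(1-\alpha)s\re\mu}$, and the kernel is bounded in $L^1$ uniformly in $\mu$.

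The quantity $|\zeta-\eta|+|\zeta-iH|$ does not increase when $\zeta$ moves towards $iH$. So $R_\mu$ is bounded for the norm $\sup|a|\,e^{-M(|\zeta-\eta|+|\zeta-iH|)}$, uniformly in $\mu\in\mathcal S$ and $M>0$. In this norm, the linear part of the equation
\[
a(\zeta,\eta)=1+2\int_{iH}^\zeta R_\mu a(\zeta',\zeta')\,d\zeta'+\int_\zeta^\eta R_\mu a(\zeta,\eta')\,d\eta'
\]
has operator norm $O(1/M)$. Taking $M$ large, we obtain a solution $a_\mu$. It is bounded uniformly in $\mu\in\mathcal S$ and holomorphic in $\mu$ in the interior of $\mathcal S$. It satisfies $\partial_\eta a_\mu=R_\mu a_\mu$, and hence
\begin{equation}\label{amu}
4(\partial_\zeta+i\mu)\partial_\eta a_\mu=-\mu\rho a_\mu,\qquad\partial_\zeta a_\mu=\partial_\eta a_\mu\ \text{ on }\{\zeta=\eta\},\qquad|a_\mu(\zeta,\zeta)-1|\le C|\zeta-iH|.
\end{equation}

Fix $s_0\in(0,T'-T)$ and $\zeta_0=is_0$. We claim that $|a_\mu(\zeta_0,\bar\zeta_0)|\ge c>0$ for $\mu\in\mathcal S$ with $|\mu|\ge\mu_0$, if $\mu_0$ is large. By Montel's theorem it suffices to consider a locally uniform limit $a$ of $a_\mu$ along a sequence $|\mu|\to\infty$. It satisfies $\partial_\eta a=\frac i4\rho a$ and the last two relations in \eqref{amu}. Thus $a(\zeta,\zeta)$ is a nonzero solution of a first-order linear homogeneous differential equation, so it never vanishes. The same argument then applies to $a(\zeta_0,\cdot)$, which proves the claim.

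For these $\mu$ define
\[
\phi_\mu(\gamma(\zeta))=e^{i\mu\zeta}\,a_\mu(\zeta,\bar\zeta)/a_\mu(\zeta_0,\bar\zeta_0),\qquad\zeta\in D^+.
\]
In the coordinate $\zeta$ we have $\Delta=4|\gamma'|^{-2}\partial_\zeta\partial_{\bar\zeta}$, and $\partial_\nu=-i(\partial_\zeta-\partial_{\bar\zeta})$ on the real axis. So \eqref{amu} gives $-\Delta\phi_\mu=\mu\phi_\mu$ in $\gamma(D^+)$, and $\partial_\nu\phi_\mu=\mu\phi_\mu$ on $\Gamma\cap\gamma(D^+)$.

\emph{Step 2: summation.} For $\varepsilon\in(0,1)$ and $t\in[0,T']$, let
\[
Z_\varepsilon(t)=\int_{\mu_0}^\infty e^{(T'-t)\mu}\mu^{-\varepsilon\mu}\phi_\mu\,d\mu.
\]
Then $\cP Z_\varepsilon=0$ and $\cN Z_\varepsilon=0$ where $Z_\varepsilon$ is defined. On $\mathcal S$ we have $|\mu^{-\varepsilon\mu}|\le e^{-\varepsilon\re\mu\,(\log|\mu|-C)}$, which is at most $1$ for $|\mu|\geq\mu_0$ if $\mu_0$ is large.

We may therefore rotate the path to the ray $\mu=\mu_0+s(1\pm i\alpha m)$, $s\geq 0$, choosing the sign of $\re\zeta$. On this ray the integrand and its gradient are bounded by
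\[
C(1+s)\exp\big(s(T'-\im\zeta-\alpha m|\re\zeta|)\big).
\]
The triangle $K=\{\im\zeta\ge0,\ \im\zeta+\alpha m|\re\zeta|\le T'\}$ is a compact subset of $D^+$. We conclude that $Z_\varepsilon$ and $\nabla Z_\varepsilon$ are bounded, uniformly in $\varepsilon$ and $t$, on compact subsets of $\gamma(D^+\setminus K)$. On the other hand,
\begin{equation}\label{blow}
Z_\varepsilon(T'-s_0,\gamma(\zeta_0))=\int_{\mu_0}^\infty\mu^{-\varepsilon\mu}\,d\mu\longrightarrow\infty\qquad\text{as }\varepsilon\to0.
\end{equation}

\emph{Step 3: conclusion.} Let $\chi\in C_c^\infty(\gamma(D^+))$ equal $1$ near $\gamma(K)$. Then $\cP(\chi Z_\varepsilon)$ and $\cN(\chi Z_\varepsilon)$ are uniformly bounded, and $\chi Z_\varepsilon=0$ on $\omega$. Let $z_\varepsilon$ be the solution of the homogeneous system with the same initial value. By \eqref{energy}, $z_\varepsilon-\chi Z_\varepsilon$ is bounded in $C([0,T'];\LL)$. In particular, $z_\varepsilon$ is bounded in $L^2(\omega_T)$.

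If \eqref{sys} were null controllable at time $T$, Lemma \ref{Ldual} and \eqref{energy} would bound $z_\varepsilon$, and hence $\chi Z_\varepsilon$, in $C([T,T'];\LL)$. The interior estimate for the heat equation would then contradict \eqref{blow}.
\end{proof}

\subsection{Density of the obstruction}
\begin{lemma}\label{Ldense}
Let $\Omega\in\mathcal D$, let $V$ be an open disc that meets $\Gamma$, and let $T>0$. Every neighbourhood of $\Omega$ in $\mathcal D$ contains a domain $\Omega'$ in which \eqref{sys} is not null controllable at time $T$ from $\Omega'\setminus\ov V$.
\end{lemma}
\begin{proof}
We may assume that $0\in\Gamma\cap V$, and that near $0$ the domain is $\{x_2>F(x_1)\}$ with $F(0)=F'(0)=0$. For small $a>0$, the sector
\[
W=\{x:0<|x|\le2a,\ |\arg(x/i)|\le1/2\}
\]
lies in $\Omega\cap V$. Fix $H>T$ and $k\ge2$. Let $\Theta_k$ be the Taylor polynomial of degree $k$ at $0$ of the tangent angle of $\Gamma$, viewed as a function of arc length.

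The function $G(s)=is/a-\Theta_k(is)$ vanishes at $0$ and satisfies $G(-s)=\ov{G(s)}$. By the Weierstrass theorem, it is a uniform limit on $[-H,H]$ of polynomials divisible by $s^{k+1}$. After symmetrization, these are polynomials in $is$ with real coefficients. So there is a real polynomial $\Theta=\Theta_k+O(\zeta^{k+1})$ with $|\Theta(is)-is/a|\le1/2$ on $[0,H]$.

For the corresponding $\gamma$, the vector $\frac d{ds}\gamma(is)=ie^{i\Theta(is)}$ has length at most $2e^{-s/a}$. Its angle with the upward vertical is at most $1/2$. Hence $\gamma$ is injective on $[0,iH]$, and $\gamma((0,iH])\subset W$.

Near $0$, the real curve $\gamma$ is the graph of a function $F_1$ with $F_1-F=O(|x_1|^{k+1})$. Define $\Omega'$ by replacing $F$ with $F+\vartheta(x_1/r)(F_1-F)$. This function tends to $F$ in $C^k$ as $r\to0$. For small $r$ we still have $W\subset\Omega'$, so Proposition \ref{P2} applies to $\Omega'$. Since $k$ is arbitrary, the lemma follows.
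\end{proof}

We can now prove Theorem \ref{T4}. Let $V$ be a disc with rational centre and radius, and let $T$ and $n$ be positive integers. The domains whose boundary meets $V$ form an open subset $\mathcal D_V$ of $\mathcal D$. Let $\mathcal F(V,T,n)\subset\mathcal D_V$ consist of those domains in which all solutions of \eqref{adj} satisfy
\begin{equation}\label{FV}
\|z(T)\|\le n\|z\|_{L^2((0,T)\times(\Omega\setminus\ov V))}.
\end{equation}

This set is closed in $\mathcal D_V$. Indeed, if \eqref{FV} fails in $\Omega$, then by density it fails for a solution $z$ that is a finite sum of eigenmodes. Extend $z$ smoothly to $[0,T]\times\R^2$. In a domain close to $\Omega$, the functions $\cP z$ and $\cN z$ are uniformly small. By \eqref{energy}, whose constant does not depend on the domain, \eqref{FV} fails there as well.

By Lemmas \ref{Ldual} and \ref{Ldense}, $\mathcal F(V,T,n)$ has empty interior, so it is nowhere dense. Let $\Omega$ lie outside these countably many sets, and let $\Gamma\not\subset\ov\omega$. Then $\omega\subset\Omega\setminus\ov V$ for some rational disc $V$ that meets $\Gamma$. Null controllability from $\omega$ at some time would imply \eqref{FV} for some integers $T$ and $n$, which is excluded. \qed

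\section{Comments}
In one dimension, \cite{LMPZ} obtains uniform $\phi(h)$-null controllability at every time. By Corollary \ref{C2}, this property cannot be extended to \eqref{sys} with general potentials in several dimensions, for any scheme that converges in norm, if the control region stays away from a boundary point. What remains is a cost $\epsilon_h^{-\theta}$, where $\theta$ is exponentially small in $T$. For the continuous system, Remark \ref{R1} gives bounded controls when $T$ grows like $\log\log(1/\varepsilon)$.

Some questions are not settled here. Except for concentric balls, we have not identified the exact rate between $\sigma_1$ and $\sigma_2$. Theorems \ref{T3} and \ref{T4} concern generic potentials and generic planar domains, and they do not decide null controllability for each individual domain and potential. Finally, we do not know whether Theorem \ref{T4} holds for $d\ge3$. Its proof uses the complex structure of the plane, whereas the other results hold in every dimension $d\ge2$.

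\appendix
\section{Proof of Lemma \ref{Lpeak}}\label{AA}

We construct a complex phase $\Phi$ and amplitudes $a_j$ as formal power series at $p$, and then truncate them. We start from the identities
\begin{align*}
e^{-\tau\Phi}(\cP+\check b)(e^{\tau\Phi}a)&=-\tau^2(\nabla\Phi\cdot\nabla\Phi)a-\tau\mathcal Ta+(\cP+\check b)a,\\
e^{-\tau\Phi}(\cN+\check b_\Gamma)(e^{\tau\Phi}a)&=\tau(\cN\Phi)a+(\cN+\check b_\Gamma)a,
\end{align*}
where $\mathcal T=2\nabla\Phi\cdot\nabla+\Delta\Phi-\partial_t\Phi$ and the dot product is complex bilinear. Accordingly, we want
\begin{equation}\label{wkb}
\nabla\Phi\cdot\nabla\Phi=0,\qquad\mathcal Ta_j=(\cP+\check b)a_{j-1}\quad(j\ge0,\ a_{-1}=0),
\end{equation}
with $\Phi(p)=\varphi(p)$, $a_0(p)=1$, and $a_j(p)=0$ for $j\ge1$. For $u_p$ we also want
\begin{equation}\label{wkbb}
\cN\Phi=0,\qquad(\cN+\check b_\Gamma)a_j=0\qquad\text{on }\Sigma'.
\end{equation}

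\subsection{The eikonal and transport equations}
Let $f$ have property (S) at a point of a Riemannian manifold, with associated unit vectors $n$ and $e$. Take geodesic normal coordinates $(x_1,x_2,x'')$ at this point, with $\partial_1=n$ and $\partial_2=e$. On the plane $x''=0$, the quadratic part of the Taylor series of $f$ has the form
\[
\tfrac14\cH_f(e)(x_1^2+x_2^2)+\re\big(c_0(x_1+ix_2)^2\big),\qquad c_0\in\mathbb C.
\]
Put
\[
\Psi_2=f(0)+|\nabla f(0)|(x_1+ix_2)+c_0(x_1+ix_2)^2-M|x''|^2.
\]
For large $M$ we have $f-\re\Psi_2\ge c|x|^2$ near $0$. Also $\nabla\Psi_2\cdot\nabla\Psi_2=O(|x|^2)$.

Adding to the phase a homogeneous polynomial $\Psi^{(j+1)}$ of degree $j+1\ge3$ changes the terms of degree $j$ in the eikonal equation by $2|\nabla f(0)|(\partial_1+i\partial_2)\Psi^{(j+1)}$. The terms of lower degree are unchanged. The operator $\partial_1+i\partial_2$ maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. So there is a formal series $\Psi=\Psi_2+O(|x|^3)$ with $\nabla\Psi\cdot\nabla\Psi=0$.

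The same recursion formally solves any equation $2\nabla\Psi\cdot\nabla a+c_1a=c_2$ with a prescribed value $a(0)$. The series $c_1$, $c_2$ and $a$ may depend on additional variables.

\subsection{The interior series}
Let $p=(t_0,x_0)\in K$. Apply the preceding construction to $f=\varphi(t_0,\cdot)$ at $x_0$, and set
\[
\Phi=\Psi(x)+\partial_t\varphi(p)(t-t_0)-M'(t-t_0)^2.
\]
Then \eqref{wkb} can be solved with the required values at $p$. If $M'$ is large, every Taylor polynomial of $\Phi$ of degree at least two satisfies
\begin{equation}\label{gauss}
\varphi(q)-\re\Phi(q)\ge c|q-p|^2\qquad\text{for }q\in Q'\text{ near }p.
\end{equation}

\subsection{The boundary series}
Let $p\in K\cap\Sigma'$. Apply the construction to $f=\varphi$ on the manifold $\R\times\Gamma$. This gives $\Psi$ with
\[
(\partial_t\Psi)^2+\nabla_\Gamma\Psi\cdot\nabla_\Gamma\Psi=0,\qquad\re\partial_t\Psi(p)=\partial_t\varphi(p)<0.
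\]
Use coordinates $(t,x',s)$, where $s$ is the distance to $\Gamma$, so that $\cN=\partial_t-\partial_s$. The equation $\nabla\Phi\cdot\nabla\Phi=0$ reads
\[
\partial_s\Phi=\big(-g^{ij}(x',s)\partial_i\Phi\,\partial_j\Phi\big)^{1/2},
\]
where $g^{ij}$ is the inverse metric of the level surfaces of $s$. We choose the branch of the square root that equals $\partial_t\Psi(p)\ne0$ at $p$. We solve in powers of $s$, with $\Phi=\Psi$ for $s=0$. Then $\partial_s\Phi=\partial_t\Phi$ for $s=0$, that is, $\cN\Phi=0$. Moreover,
\[
\partial_s(\varphi-\re\Phi)(p)=-(\partial_\nu\varphi+\partial_t\varphi)(p)=e^{-\sigma t}(\sigma\psi-\partial_\nu\psi)(p)>0.
\]
Together with the quadratic lower bound on $\{s=0\}$, this gives \eqref{gauss} on the side $s\ge0$.

For $s=0$ we have $\mathcal Ta=\mathcal T_0a-2\partial_t\Psi\,(\cN+\check b_\Gamma)a$, where
\[
\mathcal T_0=2\partial_t\Psi\,\partial_t+2\nabla_\Gamma\Psi\cdot\nabla_\Gamma+\big(\Delta\Phi-\partial_t\Psi+2\check b_\Gamma\partial_t\Psi\big)\big|_{s=0}.
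\]
Given $a_{j-1}$, we first solve $\mathcal T_0a_j=(\cP+\check b)a_{j-1}$ on $\{s=0\}$, with the required value at $p$. We then solve $\mathcal Ta_j=(\cP+\check b)a_{j-1}$ in powers of $s$, which is possible because $\partial_s\Phi(p)\ne0$. Comparing the two equations on $\{s=0\}$ gives $(\cN+\check b_\Gamma)a_j=0$. So \eqref{wkb} and \eqref{wkbb} hold.

\subsection{Truncation}
Let $R=4J+5$. Replace $\Phi,a_0,\dots,a_R$ by their Taylor polynomials of degree $R$. In each of the two cases, consider the function
\[
q\longmapsto\vartheta\big(\tau^{1/4}|q-p|\big)\,\re\Big(e^{\tau(\Phi-\varphi)(q)}\sum_{j=0}^R\tau^{-j}a_j(q)\Big).
\]
It equals $1$ at $p$, and it vanishes for $t\le-3/4$ when $\tau$ is large. By \eqref{gauss}, its $C^j$ norm is $O(\tau^j)$.

Apply $\cP_\tau$ to it, or $\cN_\tau$ in the boundary case, and then up to $J$ derivatives. The terms in which the cut-off is differentiated are $O(e^{-c\sqrt\tau})$. The other terms are bounded by
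\[
C\tau^Je^{-c\tau|q-p|^2}\big(\tau^2(|q-p|+\tau^{-1})^{R-1}+\tau^{-R}\big)\le C\tau^{J+2-(R-1)/2}=C\tau^{-J}.
\]

It remains to check uniformity in $p$. Property (S) is an open condition. So, locally in $p$, the vector $e$ and the coordinates can be chosen continuously, and $M$ and $M'$ can be kept fixed. If we use fixed right inverses of $\partial_1+i\partial_2$, all the coefficients constructed above depend continuously on $p$. Since $K$ and $K\cap\Sigma'$ are compact, the constants are uniform. \qed

\section{Proof of Lemma \ref{Labs}}\label{AB2}

Let $W=w$, or let $W=e^{\tau^4\varrho}w$ if $f=0$. Since $\varrho=0$ on $\Gamma$, in both cases
\begin{equation}\label{W}
\cP W+X\cdot\nabla W+c_0W+\Lambda(1-\zeta)W=f,\qquad\cN W+c_\Gamma W=g.
\end{equation}
Here $X$ and $c_\Gamma$ are $O(\tau^4)$, and $c_0$ is $O(\tau^8)$, in every $C^j$ norm. Write $|W|_0$ and $|W|_1$ for the norms in $L^2(\Omega)$ and $H^1(\Omega)$. Testing \eqref{W} with $W$, and using \eqref{trace} and H\"older's inequality, we obtain
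\begin{multline*}
\frac12\frac d{dt}\|W\|^2+|W|_1^2+\Lambda|W|_0^2\\
\le C\big(\tau^4+\Lambda\|\zeta(t)\|_{L^d(\Omega)}\big)|W|_0|W|_1+C\tau^8|W|_0^2+\|(f,g)\|\,\|W\|.
\end{multline*}
Since $\Lambda=\tau^9$, for large $\tau$ this gives
\[
\frac d{dt}\|W\|^2+|W|_1^2\le\big(1+C\Lambda^2\|\zeta(t)\|_{L^d(\Omega)}^2\big)\|W\|^2+\|(f,g)\|^2.
\]
Because $d\ge2$, we have $\Lambda^2\int_{-1}^T\|\zeta(t)\|_{L^d(\Omega)}^2dt\le C\Lambda^2|\{\zeta\ne0\}|^{2/d}\le C$. Gronwall's lemma therefore yields
\begin{equation}\label{gron}
\|W\|_{L^2(-1,T;H^1(\Omega))}\le C\|(f,g)\|_{L^2(-1,T;\LL)},
\end{equation}
with $C$ independent of $\tau$. This estimate holds for arbitrary right-hand sides in \eqref{W}.

The data vanish near $t=-1$, so we may differentiate \eqref{W} in time. The function $\partial_t^iW$ solves the same system with zero initial value. Its right-hand sides are $\partial_t^i(f,g)$, plus terms involving $\partial_t^{i'}W$, its gradient in $\Omega$ and its trace, for $i'<i$. The coefficients of these terms are bounded by powers of $\tau$ that depend only on $i$ and $a$. By \eqref{gron} and induction, each $\partial_t^iW$ is bounded in $L^2(-1,T;H^1(\Omega))$ by such a power of $\tau$ times $\|f\|_{C^i}+\|g\|_{C^i}$.

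Finally, for $j\geq1$ we use the elliptic estimate for the Neumann problem,
\[
\|u\|_{H^{j+1}(\Omega)}\le C\big(\|\Delta u\|_{H^{j-1}(\Omega)}+\|\partial_\nu u\|_{H^{j-1/2}(\Gamma)}+\|u\|_{H^1(\Omega)}\big),
\]
with $u=\partial_t^iW(t)$. By \eqref{W} and the trace theorem, the right-hand side is controlled by the data and by the $H^j(\Omega)$ norms of $\partial_t^{i'}W$ for $i'\le i+1$. The loss is a power of $\tau$ that depends only on $i$, $j$ and $a$. Induction on $j$ and the Sobolev embedding complete the proof. \qed

\end{document}
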